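\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^{\mathrm{perf}}}
\newcommand{\U}{\mathcal{U}^{\mathrm{perf}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Smax}{\Sigma_{\max}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}

\title[Line Bundles on Perfectoid Toric Varieties]{A Short Computation of the Picard Group of a Perfectoid Toric Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dorfsman-Hopkins, Ray and Wear proved that the perfectoid cover of a smooth proper toric variety $X$ has Picard group $\Pic(X)[p^{-1}]$. We give a short proof, in which a geometric series for one linear operator and the connectedness of a half-space take the place of deformation theory and vanishing theorems. We also remove the smoothness hypothesis.
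\end{abstract}
\maketitle

\section{Introduction}

Toric varieties supplied some of the first global examples of perfectoid spaces. Given a toric variety $X$ over a perfectoid field, Scholze \cite[Section 8]{Scholze} adjoins all $p$-power roots of the characters and completes, obtaining a perfectoid space $\X$ over $X$. Every line bundle on $X$ acquires $p$-power roots on $\X$, and one may ask whether these account for all of $\Pic(\X)$.

Following work of Das \cite{Das} on the projective line, Dorfsman-Hopkins \cite{DH} showed that they do for projective space. Dorfsman-Hopkins, Ray and Wear \cite[Theorem 1.1]{DRW} then proved the smooth case of the following theorem.

\begin{Th}\label{main}
Let $X$ be the toric variety of a complete fan $\Sigma$ over a perfectoid field $K$ of residue characteristic $p$. Pullback along the perfectoid cover $\X\to X$ extends uniquely to an isomorphism
\[\Pic(X)[p^{-1}]\xrightarrow{\ \sim\ }\Pic(\X).\]
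\end{Th}

For singular fans, \cite[Theorem 4.1]{DRW} reaches this conclusion under the assumption that the rigid affinoid charts have trivial Picard groups. Whether that assumption can be dropped is left open at the end of \cite[Section 3.1]{DRW}. To our knowledge the unconditional statement is new.

The proof in \cite{DRW} passes to an integral model, deforms to the special fiber through a system of quotient complexes and a derived inverse limit, and then compares with a perfect scheme. It relies on the acyclicity of the structure sheaf of a proper toric scheme and on theorems of Gubeladze, L\"utkebohmert and Gabber--Ramero. Heuer \cite[Section 3]{Heuer} gives a far more general comparison with the special fiber for towers of good reduction. His argument uses the pro-\'etale and $v$-topologies, and its application to smooth toric varieties again requires acyclicity.

We use none of these tools. Each transition function of a line bundle on $\X$ has a dominant monomial, and the exponents of these monomials form an element of $\Pic(X)[p^{-1}]$. The point is to show that the bundle is trivial when the exponents vanish. In that case we write down a nowhere vanishing section: it is $T^{-1}(1)$, for an explicit linear operator $T$ close to the identity (Proposition \ref{factor}). Besides the construction of $\X$, we quote two foundational results.
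\begin{enumerate}
\item[(A)] The Tate algebra $K\la x_1,\dots,x_r\ra$ is a unique factorization domain \cite[5.2.6, Theorem 1]{BGR}.
\item[(B)] On an affinoid perfectoid space $\Spa(R,R^+)$, taking global sections is an equivalence between line bundles and finite projective $R$-modules of rank one \cite[Theorem 8.2.22]{KL}.
\end{enumerate}

Sections \ref{toric}--\ref{comparison} contain the whole proof for smooth fans. Singular fans need one further argument, given in Section \ref{singular}. In Section \ref{cohomology} we recover the description of the cohomology of line bundles in \cite[Theorem 1.2]{DRW}.

\subsection{Attributions}
Trivializing on the toric charts and reading off monomials are ideas from \cite{DH,DRW}. The operator $T$ adapts to fans the classical Wiener--Hopf factorization of an element near $1$ in a Banach algebra \cite{CG}; see \cite{Verjovsky} for complex factorization results with rational exponents. The half-space argument is modeled on Demazure's computation of cohomology one character at a time \cite{Demazure}, \cite[Section 9.1]{CLS}, as is Section \ref{cohomology}. The approximation of idempotents in Proposition \ref{charts} is standard in the $K$-theory of Banach algebras \cite[Section 4]{Blackadar}. Section \ref{singular} uses Cox's coordinates \cite{Cox} and the Reynolds operator of invariant theory.

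\section{Toric Varieties and Their Line Bundles}\label{toric}

We first fix notation, following \cite{CLS}. Let $M$ and $N$ be dual lattices and let $\Sigma$ be a complete fan in $N_\R$. For a cone $\tau$, write $\tau^\vee$ and $\tau^\perp$ for the sets of $m\in M_\R$ which are respectively nonnegative and zero on $\tau$. Let $\Smax$ be the finite set of maximal cones, and fix $\sigma_0\in\Smax$. By completeness the maximal cones cover $N_\R$ and have full dimension, so $\sigma^\perp=0$ for $\sigma\in\Smax$.

For a submonoid $S\subseteq M_\R$, let $K\la S\ra$ be the Banach algebra of series
\[f=\sum_{m\in S}[f]_m\chi^m,\qquad [f]_m\in K,\quad [f]_m\to0,\]
with norm $\|f\|=\max_m|[f]_m|$. It is the completion of the monoid algebra $K[S]$. The variety $X$ is glued from the charts $U_\tau=\Spec K[\tau^\vee\cap M]$ for $\tau\in\Sigma$.

\begin{Lemma}\label{finiteLevel}
For $\sigma\in\Smax$, the rings $K[\sigma^\vee\cap M]$ and $K\la\sigma^\vee\cap M\ra$ have trivial Picard group.
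\end{Lemma}
\begin{proof}
If $\sigma$ is smooth, these are a polynomial ring and a Tate algebra, hence unique factorization domains. The singular case is proved in Section \ref{singular}.
\end{proof}

If a line bundle has a generator $s_\sigma$ on each maximal chart, we define its transition functions by $s_\tau=g_{\sigma\tau}s_\sigma$. They satisfy $g_{\sigma\tau}g_{\tau\rho}=g_{\sigma\rho}$.

\begin{Def}
For a subgroup $\Gamma\subseteq M_\R$, the group $E(\Gamma)$ of \textit{exponent cocycles} consists of the families $(m_{\sigma\tau})_{\sigma,\tau\in\Smax}$ with
\[m_{\sigma\tau}\in(\sigma\cap\tau)^\perp\cap\Gamma,\qquad m_{\sigma\tau}+m_{\tau\rho}=m_{\sigma\rho}.\]
\end{Def}

Such a family has finitely many entries, so clearing denominators gives
\begin{equation}\label{localize}
E(M[p^{-1}])=E(M)[p^{-1}].
\end{equation}

The group $\Gamma$ can be totally ordered. Comparing highest and lowest terms shows that, for any field $F$, the ring $F[\tau^\vee\cap\Gamma]$ is a domain whose units are the monomials $\lambda\chi^m$ with $\lambda\in F^*$ and $m\in\tau^\perp\cap\Gamma$. This yields the classical description of $\Pic(X)$; compare \cite[Section 4.2]{CLS}.

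\begin{Prop}\label{algebraic}
Sending $(m_{\sigma\tau})$ to the line bundle with transition functions $\chi^{m_{\sigma\tau}}$ is an isomorphism $E(M)\to\Pic(X)$.
\end{Prop}
\begin{proof}
By Lemma \ref{finiteLevel}, a line bundle has generators $s_\sigma$ on the maximal charts. Its transition functions are units, so they have the form $\lambda_{\sigma\tau}\chi^{m_{\sigma\tau}}$. The generators are unique up to constants, so the bundle determines $(m_{\sigma\tau})$. Replacing $s_\sigma$ by $\lambda_{\sigma\sigma_0}s_\sigma$ makes every $\lambda_{\sigma\tau}$ equal to $1$.
\end{proof}

\section{The Perfectoid Cover}\label{cover}

From now on we set
\[\Gamma=M[p^{-1}],\qquad A=K\la\Gamma\ra,\qquad A_\tau=K\la\tau^\vee\cap\Gamma\ra\subseteq A.\]
The space $\X$ of \cite[Section 8]{Scholze} is glued from the affinoid perfectoid spaces $\U_\tau=\Spa(A_\tau,A_\tau^\circ)$ for $\tau\in\Sigma$. We have $\U_\sigma\cap\U_\tau=\U_{\sigma\cap\tau}$, and the restriction maps are the inclusions between the $A_\tau$. All our computations therefore take place in the single ring $A$. For $j\ge0$, the rule $\chi^m\mapsto\chi^{m/p^j}$ defines a morphism of locally ringed spaces $\pi_j\colon\X\to X$. The perfectoid cover is $\pi_0$.

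\begin{Lemma}\label{units}
Every $g\in A_\tau^*$ can be written as $\lambda\chi^m(1+h)$ with $\lambda\in K^*$, $m\in\tau^\perp\cap\Gamma$ and $\|h\|<1$.
\end{Lemma}
\begin{proof}
Let $k$ be the residue field of $K$. Scale $g$ and $g^{-1}$ separately to have norm $1$. Their reductions are nonzero elements of the domain $k[\tau^\vee\cap\Gamma]$, and their product is constant. So the reduction of $g$ is a unit, hence a monomial with exponent in $\tau^\perp$.
\end{proof}

We write $v(g)=m$. This is the position of the unique largest coefficient of $g$, so it depends only on $g$. Clearly $v(gg')=v(g)+v(g')$.

\subsection{Triviality on the Affinoid Charts}

\begin{Prop}\label{charts}
For $\sigma\in\Smax$, every line bundle on $\U_\sigma$ is trivial.
\end{Prop}
\begin{proof}
By (B), the bundle corresponds to the image of an idempotent matrix $e$ over $A_\sigma$. Give matrices the maximum norm and put $C=\max(1,\|e\|)$. The closed subrings $B_j=K\la\sigma^\vee\cap p^{-j}M\ra$ have dense union in $A_\sigma$, so there is a matrix $a$ over some $B_j$ with $\|a-e\|<C^{-3}$. Then $\|a\|\le C$, and $d=a^2-a$ has $\|d\|<C^{-2}$.

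Solving recursively for coefficients, choose $h\in t\Z[[t]]$ with $h+h^2=-t/(1+4t)$. The matrix $e'=a+(2a-1)h(d)$ has entries in $B_j$ and satisfies $\|e'-e\|<C^{-1}$. Since $(2a-1)^2=1+4d$, we have
\[e'^2-e'=d+(1+4d)\bigl(h(d)+h(d)^2\bigr)=0.\]
The matrix $w=1+(2e-1)(e'-e)$ is invertible because $\|w-1\|<1$, and $ew=ee'=we'$. So the image of $e$ is isomorphic to the base change of the projective $B_j$-module defined by $e'$. That module has rank one, and it is free by Lemma \ref{finiteLevel}, as $B_j\cong K\la\sigma^\vee\cap M\ra$.
\end{proof}

\section{The Comparison Isomorphism}\label{comparison}

Theorem \ref{main} will follow from the perfectoid counterpart of Proposition \ref{algebraic}.

\begin{Th}\label{perfectoid}
Sending $(m_{\sigma\tau})$ to the line bundle with transition functions $\chi^{m_{\sigma\tau}}$ is an isomorphism $E(\Gamma)\to\Pic(\X)$.
\end{Th}

The proof has two steps.
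\begin{itemize}
\item \textbf{Factorization Step:} A bundle whose transition functions are close to $1$ is trivial (Section \ref{factorSection}).
\item \textbf{Exponent Step:} Consequently, a bundle is determined by the exponents $v(g_{\sigma\tau})$ (Section \ref{exponentSection}).
\end{itemize}

\subsection{Factorization}\label{factorSection}

\begin{Prop}\label{factor}
Suppose that elements $g_{\sigma\tau}\in A_{\sigma\cap\tau}$, for $\sigma,\tau\in\Smax$, satisfy
\[g_{\sigma\tau}g_{\tau\rho}=g_{\sigma\rho}\qquad\text{and}\qquad\varepsilon:=\max_{\sigma,\tau}\|g_{\sigma\tau}-1\|<1.\]
Then there are units $f_\sigma\in A_\sigma^*$ with $f_\sigma=g_{\sigma\tau}f_\tau$.
\end{Prop}
\begin{proof}
For any $f\in A$, the series $f_\sigma=g_{\sigma\sigma_0}f\in A$ satisfy $f_\sigma=g_{\sigma\tau}f_\tau$. For nonzero $m\in\Gamma$, let
\[H_m=\{u\in N_\R:\la m,u\ra<0\}.\]
To say that $f_\sigma\in A_\sigma$ is to say that $[f_\sigma]_m=0$ whenever $\sigma$ meets $H_m$. For each $m$ we will impose this condition on just one cone, and then show that it holds on the others.

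\smallskip
\textit{Choice of $f$.} For each $m\ne0$ choose a maximal cone $\sigma(m)$ which meets $H_m$, and put $\sigma(0)=\sigma_0$. Define a $K$-linear operator $T\colon A\to A$ by
\[Tf=\sum_{m\in\Gamma}\,[g_{\sigma(m)\sigma_0}f]_m\,\chi^m.\]
The coefficients tend to $0$ because $\Smax$ is finite. We have $\|f-Tf\|\le\varepsilon\|f\|$ for all $f$, so the geometric series
\[f=\sum_{n\ge0}(\mathrm{id}-T)^n(1)\]
converges to a solution of $Tf=1$ with $\|f-1\|\le\varepsilon$. For this $f$,
\begin{equation}\label{normalized}
\|f_\sigma-1\|\le\varepsilon\ \text{ for all }\sigma,\qquad [f_{\sigma(m)}]_m=0\ \text{ for all }m\neq0.
\end{equation}

\smallskip
\textit{Proof that $f_\sigma\in A_\sigma$.} Let
\[\delta=\sup\bigl\{\,|[f_\sigma]_m| : \sigma\in\Smax,\ m\in\Gamma\setminus\sigma^\vee\bigr\}\in[0,\varepsilon].\]
We will show that $\delta\le\varepsilon\delta$. Given $\sigma,\tau\in\Smax$, write $f_\tau=a+b$ with $a\in A_\tau$ and $\|b\|\le\delta$. Then
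\[f_\sigma-f_\tau=(g_{\sigma\tau}-1)a+(g_{\sigma\tau}-1)b.\]
The first summand lies in $A_{\sigma\cap\tau}$ and the second has norm at most $\varepsilon\delta$. Hence
\begin{equation}\label{neighbors}
\bigl|[f_\sigma]_m-[f_\tau]_m\bigr|\le\varepsilon\delta\qquad\text{whenever $\sigma\cap\tau$ meets $H_m$.}
\end{equation}

Now suppose that $\sigma$ meets $H_m$. The half-space $H_m$ is connected, and it is covered by the finitely many maximal cones, which are closed. So there is a chain of maximal cones from $\sigma(m)$ to $\sigma$ in which consecutive cones share a point of $H_m$. By \eqref{normalized}, \eqref{neighbors} and the ultrametric inequality, $|[f_\sigma]_m|\le\varepsilon\delta$. Thus $\delta\le\varepsilon\delta$, so $\delta=0$ and $f_\sigma\in A_\sigma$. Finally, $f_\sigma$ is a unit of $A_\sigma$ because $\|f_\sigma-1\|<1$.
\end{proof}

\subsection{Exponents}\label{exponentSection}

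\begin{proof}[Proof of Theorem \ref{perfectoid}]
By Proposition \ref{charts}, a line bundle $\cL$ on $\X$ has generators $s_\sigma$ on the maximal charts. Let $g_{\sigma\tau}\in A_{\sigma\cap\tau}^*$ be the transition functions and put $v(\cL)=(v(g_{\sigma\tau}))\in E(\Gamma)$. For $\sigma\in\Smax$ we have $\sigma^\perp=0$, so $v$ vanishes on $A_\sigma^*$ and the choice of generators does not matter. We obtain a homomorphism $v\colon\Pic(\X)\to E(\Gamma)$, which is a left inverse to the map in the statement. It remains to see that $v$ is injective.

If $v(\cL)=0$, then Lemma \ref{units} lets us rescale the $s_\sigma$ with $\sigma\ne\sigma_0$ by constants so that $\|g_{\sigma\sigma_0}-1\|<1$ for all $\sigma$. The same inequality then holds for $g_{\sigma\tau}=g_{\sigma\sigma_0}/g_{\tau\sigma_0}$. With $f_\sigma$ as in Proposition \ref{factor}, the generators $f_\sigma s_\sigma$ agree on overlaps, so $\cL$ is trivial.
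\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{algebraic} and Theorem \ref{perfectoid} identify the pullback $\pi_0^*\colon\Pic(X)\to\Pic(\X)$ with the inclusion $E(M)\subseteq E(M[p^{-1}])$. By \eqref{localize}, this is the localization map $E(M)\to E(M)[p^{-1}]$.
\end{proof}

\begin{Remark}[Compatibility with the tower]
On exponent cocycles, $\pi_j^*$ is division by $p^j$. Our isomorphism therefore sends the formal root $\cM^{1/p^j}$ of $\cM\in\Pic(X)$ to $\pi_j^*\cM$, and so it is the canonical isomorphism of \cite{DRW}.
\end{Remark}

\section{Singular Cones}\label{singular}

Smoothness has appeared only in the proof of Lemma \ref{finiteLevel}. We now prove that lemma in general, again using only (A).

\begin{proof}[Proof of Lemma \ref{finiteLevel} for an arbitrary $\sigma\in\Smax$]
Let $u_1,\dots,u_r\in N$ generate $\sigma$. They span $N_\R$, so $m\mapsto(\la m,u_i\ra)_i$ embeds $M$ in $\Z^r$ and identifies $\sigma^\vee\cap M$ with $\Z_{\ge0}^r\cap M$. Thus $B=K\la\sigma^\vee\cap M\ra$ is the subring of $R=K\la x_1,\dots,x_r\ra$ consisting of the series with exponents in $M$. Let $P\colon R\to B$ be the map that deletes all other terms. It is $B$-linear because $M$ is a subgroup of $\Z^r$.

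An invertible module over the domain $B$ is isomorphic to an invertible ideal $I\subseteq B$. The ideal $IR$ is then invertible, so by (A) we have $IR=fR$, and we may take $\|f\|=1$. Since $P(IR)=I$, we have $Pf=cf$ for some $c\in R$. It is enough to show that $c$ is a unit, for then
\[I=P(IR)=P\bigl((Pf)R\bigr)=(Pf)B.\]

The set $f^{-1}I\subseteq R$ generates the unit ideal, so $bf\in I$ for some $b\in R$ with $b(0)\ne0$. The lowest-degree homogeneous part of $f$ is a scalar multiple of that of $bf$, and therefore lies in $B$. So $f$ and $Pf$ have the same lowest-degree part, which gives $c(0)=1$.

The Gauss norm on $R$ is multiplicative and $\|Pf\|\le1$, so $\|c\|\le1$. Reducing to $k[x_1,\dots,x_r]$ gives $\overline{Pf}=\bar c\bar f$, where $\bar c(0)=1$ and $\bar f\neq0$. Deleting terms cannot raise the degree of a polynomial, so $\bar c=1$. Hence $\|c-1\|<1$ and $c$ is a unit.

The same argument applies when $K$ is given the trivial absolute value. In that case $R$ is a polynomial ring and $B=K[\sigma^\vee\cap M]$, which proves the other half of the lemma.
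\end{proof}

\section{Cohomology}\label{cohomology}

Since every line bundle on $\X$ has monomial transition functions, its cohomology splits by characters. This gives \cite[Theorem 1.2]{DRW} for all complete fans. Here we also use that the structure sheaf of an affinoid perfectoid space has no higher cohomology \cite[Theorem 6.3]{Scholze}.

\begin{Th}
Let $\cL=\pi_j^*\cM$ with $\cM\in\Pic(X)$. For each $i\ge0$, the group $H^i(\X,\cL)$ is a Banach space, and the pullbacks $\pi_n^*$ identify $\varinjlim_{n\ge j}H^i(X,\cM^{p^{n-j}})$ with a dense subspace of it.
\end{Th}
\begin{proof}
Choose generators with transition functions $\chi^{m_{\sigma\tau}}$. For a face $\tau$ of $\sigma\in\Smax$, division by $s_{\sigma_0}$ identifies $\cL(\U_\tau)$ with $\chi^{-m_{\sigma\sigma_0}}A_\tau\subseteq A$. The alternating \v{C}ech complex of the maximal charts computes $H^i(\X,\cL)$, and it is thus a completed direct sum $\widehat{\bigoplus}_{m\in\Gamma}C_m$, where $C_m$ records the coefficients of $\chi^m$.

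Each intersection of charts contributes $K$ or $0$ to $C_m$, and these choices determine $C_m$. So only finitely many different complexes occur, all finite dimensional. Split each of them as the sum of its cohomology and a contractible complex. The projections and contracting homotopies are then uniformly bounded in $m$, whence
\[H^i(\X,\cL)=\widehat{\bigoplus_{m\in\Gamma}}\,H^i(C_m).\]
For $n\ge j$, the map $\pi_n^*$ identifies the \v{C}ech complex of $\cM^{p^{n-j}}$ on $X$ with $\bigoplus_{m\in p^{-n}M}C_m$. The direct limit in the statement is therefore the dense subspace $\bigoplus_{m\in\Gamma}H^i(C_m)$.
\end{proof}

\end{document}
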